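\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Grp}{\mathsf{Grp}}

\begin{document}
\title{The Number of Group-Labellable Biased Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A biased graph is group-labellable if its edges can be labelled by elements of a group so that its balanced cycles are exactly the cycles with trivial product. Nelson and van der Pol showed that there are $2^{(1/2+o(1))(n-1)!}$ simple biased graphs on $n$ vertices, but their work leaves open how many of these come from groups. In this paper we determine the growth of this number for cyclic groups, for abelian groups, and for arbitrary groups. The number labellable over some abelian group is
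\[
\exp\left(\left(\frac14+o(1)\right)\frac{n^3\ln^2 n}{\ln\ln n}\right),
\]
whereas cyclic groups give only $\exp((1/2+o(1))n^3\ln n)$. The additional factor in the exponent comes from using many primes at once, and we obtain it from the ranks of incidence matrices of affine planes. When all groups are allowed, we show that the number is $\exp((n!)^{1/2+o(1)})$. The lower bound in this case uses Gromov's density theorem for random groups.
\end{abstract}

\section{Introduction}\label{intro}

In 1989, Zaslavsky~\cite{Z89} introduced biased graphs as a combinatorial abstraction of graphs whose edges carry elements of a group. A biased graph forgets the group and records only which cycles have trivial product. This is the information needed to define the frame and lift matroids~\cite{Z91}, which include the Dowling geometries. Not every biased graph comes from a group. DeVos, Funk, and Pivotto~\cite{DFP14} gave a topological characterization of those that do, and they constructed infinitely many minor-minimal biased graphs that do not.

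In 2018, Nelson and van der Pol~\cite{NP18} compared the two notions by counting. They found the number of simple biased graphs on $n$ vertices on the logarithmic scale, and they showed that a typical member of the family giving their lower bound does not come from a group. In this paper we count the biased graphs that do come from groups. The answer depends strongly on which groups are allowed, and we prove matching upper and lower bounds for three natural classes.

We now fix terminology and then state our results.

\subsection{Preliminaries and Group Labellings}\label{basic}

All graphs in this paper are finite and simple. We write $[n]=\{1,\ldots,n\}$, and $\F_p$ denotes the field with $p$ elements. The indicator vector of a set $S$ is $\one_S$. Asymptotic notation refers to $n\to\infty$, with any parameter $\delta$ held fixed.

A \emph{theta graph} is the union of three internally disjoint paths with the same two ends. A \emph{biased graph} is a pair $(G,\mathcal B)$, where $\mathcal B$ is a set of cycles of $G$, called \emph{balanced}, such that no theta subgraph of $G$ contains exactly two balanced cycles.

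Suppose $\Gamma$ is a group. A \emph{$\Gamma$-labelling} (or \emph{gain function}) of $G$ assigns to each ordered pair $(u,v)$ of adjacent vertices an element $\varphi(u,v)\in\Gamma$, so that $\varphi(v,u)=\varphi(u,v)^{-1}$. To specify a labelling, it suffices to orient each edge and give its label in that direction. The \emph{gain} of a cycle traversed as $v_0v_1\cdots v_k$, where $v_k=v_0$, is
\[
\varphi(v_0,v_1)\varphi(v_1,v_2)\cdots\varphi(v_{k-1},v_k).
\]
Whether the gain is the identity does not depend on the starting vertex or the direction. We let $\mathcal B(\varphi)$ be the set of cycles whose gain is the identity. Then $(G,\mathcal B(\varphi))$ is a biased graph, and a biased graph of this form is called \emph{$\Gamma$-labellable}. We write abelian groups additively.

For a class $\mathcal C$ of groups, let $b(n,\mathcal C)$ be the number of biased graphs with vertex set $[n]$ that are $\Gamma$-labellable for at least one $\Gamma\in\mathcal C$. The classes of abelian groups, finite groups, and all groups are denoted by $\Ab$, $\Fin$, and $\Grp$.

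\subsection{Counting Biased Graphs and Our Motivation}

Every set of Hamilton cycles of $K_n$ is the set of balanced cycles of a biased graph. Nelson and van der Pol showed that these examples already determine the logarithm of the total count.

\begin{thm}[\cite{NP18}]\label{thm:NP}
There are $2^{(1/2+o(1))(n-1)!}$ biased graphs with vertex set $[n]$.
\end{thm}

They also proved that a uniformly random set of Hamilton cycles is, with high probability, not group-labellable~\cite[Theorem 5.3]{NP18}, and they bounded the number of abelian examples by an exponential of a polynomial in $n$. These results leave the following problem open.

\begin{ques}\label{ques:main}
How many biased graphs with vertex set $[n]$ are labellable over an abelian group? How many are labellable over an arbitrary group?
\end{ques}

Question~\ref{ques:main} is the analogue for biased graphs of the problem of counting representable matroids (see~\cite{N18}). A fixed finite group $\Gamma$ accounts for at most $(|\Gamma|+1)^{\binom n2}$ biased graphs. The difficulty is that the group may be infinite and may depend on the biased graph.

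\subsection{Results and Outline of the Paper}

In Section~\ref{tools}, we describe abelian labellings by lattices, and we construct two families of long cycles in $K_n$ whose gains are easy to control.

In Section~\ref{abelian}, we answer the first part of Question~\ref{ques:main} by finding $\ln b(n,\Ab)$ asymptotically.

\begin{thm}\label{thm:abelian}
As $n\to\infty$,
\[
\ln b(n,\Ab)=\left(\frac14+o(1)\right)\frac{n^3\ln^2n}{\ln\ln n}.
\]
\end{thm}

One might expect a smaller answer. The cycle space of $K_n$ has dimension about $n^2/2$, and there are $\exp((1+o(1))n\ln n)$ cycles. Choosing a basis of balanced cycles therefore suggests that the logarithm should be about $\frac12n^3\ln n$. Our next result shows that this prediction is correct when the torsion is restricted.

\begin{thm}\label{thm:cyclic}
Suppose $\mathcal C$ is a class of abelian groups all of whose finite subgroups are cyclic. If $\mathcal C$ contains $\Z$ or contains every finite cyclic group, then
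\[
\ln b(n,\mathcal C)=\left(\frac12+o(1)\right)n^3\ln n.
\]
\end{thm}

Theorem~\ref{thm:cyclic} applies, for example, to the class of cyclic groups, to the class of torsion-free abelian groups, and to the class of subgroups of multiplicative groups of fields.

Finally, in Section~\ref{arbitrary}, we answer the second part of Question~\ref{ques:main} on the doubly logarithmic scale.

\begin{thm}\label{thm:all}
As $n\to\infty$,
\[
\ln\ln b(n,\Grp)=\left(\frac12+o(1)\right)n\ln n.
\]
Equivalently, $b(n,\Grp)=\exp((n!)^{1/2+o(1)})$.
\end{thm}

By Theorem~\ref{thm:NP}, the corresponding constant for all biased graphs is $1$. The upper bound in Theorem~\ref{thm:all} is a short observation, and the substance of the theorem is the lower bound. All of our lower bounds are attained with underlying graph $K_n$.

We do not determine the corresponding constant for finite groups. Proposition~\ref{prop:finite} gives the lower bound $1/4$, and Theorem~\ref{thm:all} gives the upper bound $1/2$.

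\section{General Tools}\label{tools}

From now on, $n\geq3$ and $m=\binom n2$. There are $2^m$ graphs with vertex set $[n]$, and $K_n$ has fewer than $n^n$ cycles. Hence there are at most $n^{nK}$ sets consisting of at most $K$ cycles of $K_n$.

Fix an orientation of each edge of $K_n$ and a direction for each cycle. For a cycle $C$, let $v_C\in\{0,1,-1\}^m$ be its signed incidence vector. A labelling $\varphi$ of a graph $G$ on $[n]$ over an abelian group $\Gamma$ defines a homomorphism $\Z^m\to\Gamma$, which we also call $\varphi$: the basis vector of an edge of $G$ is sent to its label, and every other basis vector is sent to $0$. A cycle $C$ of $G$ is balanced exactly when $\varphi(v_C)=0$.

\begin{lem}\label{lem:lattice}
Suppose $\varphi$ is a labelling of a graph $G$ on $[n]$ over an abelian group. Let $\Lambda$ be the subgroup of $\Z^m$ generated by $\{v_C:C\in\mathcal B(\varphi)\}$. Let $\Lambda_0$ be generated by a maximal linearly independent subset of these vectors, and let $\Lambda^*$ be the set of integer vectors in the rational span of $\Lambda_0$. Then the following statements hold.
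\begin{enumerate}[(i)]
\item A cycle $C$ of $G$ is balanced if and only if $v_C\in\Lambda$.
\item We have $\Lambda_0\subseteq\Lambda\subseteq\Lambda^*$ and $[\Lambda^*:\Lambda_0]\leq n^{m/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i)} One direction holds by definition, and the other holds because $\varphi$ vanishes on $\Lambda$.

\emph{(ii)} The inclusions follow from maximality. If $\Lambda_0=\{0\}$, then the index is $1$. Otherwise, $\Lambda_0$ has a basis of at most $m$ vectors, each of length at most $\sqrt n$. By Hadamard's inequality, its covolume in its real span is at most $n^{m/2}$. The covolume of $\Lambda^*$ is at least $1$, since its Gram determinant is a positive integer. The index is the ratio of these covolumes.
\end{proof}

The following structure underlies both abelian lower bounds. Suppose $P,t\in\N$ and $s$ is a prime with $2t<s$ and $sP\leq n$. An \emph{$(s,P,t)$-layout} in $K_n$ consists of disjoint vertex sets $V_x$, for $x\in\Z_s$, each of size $P$.

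For $k\in[t]$, let $H_k$ be the set of all edges joining $V_x$ to $V_{x+k}$ for some $x\in\Z_s$, oriented from $V_x$ to $V_{x+k}$. We call a pair $f=\{x,x'\}$ of distinct elements of $\Z_s$ \emph{free} if $x'-x\notin\{\pm1,\ldots,\pm t\}$. There are $s(s-1-2t)/2$ free pairs. For each free pair, fix an order $(x,x')$, and let $E_f$ be the set of edges joining $V_x$ to $V_{x'}$, oriented from $V_x$ to $V_{x'}$. The sets $H_k$ and $E_f$ are pairwise disjoint. Whenever we use a layout, labels refer to these orientations.

\begin{lem}\label{lem:laps}
In an $(s,P,t)$-layout, suppose $f$ is a free pair, $k\in[t]$, and $Z\subseteq E_f$ is a matching of size $z$, where $1\leq z<P$. Then there is a family $\mathcal D(Z,k)$ of at least $((P-z)!)^{s-1}$ directed cycles $C$, each satisfying $Z\subseteq E(C)\subseteq Z\cup H_k$.
\end{lem}

\begin{proof}
Suppose $E_f$ is oriented from $V_x$ to $V_{x'}$. List $V_x$ as $u_1,\ldots,u_P$ so that $u_1,\ldots,u_z$ are the tails of the edges of $Z$, and set $u_{P+1}=u_1$. We join each $u_i$ to $u_{i+1}$ by a directed path, keeping these paths internally disjoint.

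Since $s$ is prime, there is a $j\in[s-1]$ with $x'+jk=x$. For $i\leq z$, the path from $u_i$ begins with its edge of $Z$. It then uses edges of $H_k$ to pass through $V_{x'+k},\ldots,V_{x'+(j-1)k}$ and reach $u_{i+1}$. Fix $z$ internally disjoint paths of this kind. They use at most $z$ vertices of each $V_y$ with $y\neq x$.

For $i>z$, the path from $u_i$ uses edges of $H_k$ to pass through $V_{x+k},\ldots,V_{x+(s-1)k}$ and reach $u_{i+1}$. For each $y\neq x$, there are at least $(P-z)!$ ways to assign distinct unused vertices of $V_y$ to these $P-z$ paths. Every such choice gives a directed cycle. The choice can be recovered by following the cycle from $u_1$, so the resulting cycles are distinct.
\end{proof}

For nonabelian groups, we need cycles that spell prescribed words. Suppose $\Sigma$ is a finite alphabet and $h\in\N$. We call a word $w_1\cdots w_{3k}$ over $\Sigma$, where $k\geq1$, \emph{$h$-admissible} if each symbol occurs at most $h$ times among the positions in each residue class modulo $3$.

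\begin{lem}\label{lem:spell}
Suppose $3h|\Sigma|\leq n$. One can assign to every $h$-admissible word $w$ a cycle $C_w$ of $K_n$ so that the following holds. For every group $\Gamma$ and every map $\theta:\Sigma\to\Gamma$, there is a $\Gamma$-labelling of $K_n$ in which, for every $h$-admissible word $w=w_1\cdots w_{3k}$, the cycle $C_w$ is balanced if and only if $\theta(w_1)\cdots\theta(w_{3k})=1$.
\end{lem}

\begin{proof}
Identify a subset of $[n]$ with $\Z_3\times\Sigma\times[h]$. Given an $h$-admissible word $w_1\cdots w_{3k}$, we can choose distinct vertices $v_j=(j\bmod3,w_j,c_j)$ for $j\in[3k]$. Let $C_w$ be the cycle $v_{3k}v_1v_2\cdots v_{3k}$.

Given $\theta$, label every edge from a vertex with first coordinate $i-1$ to a vertex $(i,a,c)$ by $\theta(a)$. No edge is assigned a label in both directions. Label all remaining edges by the identity. The gain of $C_w$ is then $\theta(w_1)\cdots\theta(w_{3k})$.
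\end{proof}

\section{Abelian Groups}\label{abelian}

We begin with Theorem~\ref{thm:cyclic}, since its proof contains the simplest form of our construction. We label a sparse set of edges so that different subsets have different sums, and we use each of the other edges to balance one cycle of our choice. The first step uses distinct powers of $2$. This standard device is also the one with which Kaul, Mudrock, Sharma, and Ullyot~\cite{KMSU26} construct covers in which no cycle lifts to a copy of itself.

\begin{customthm}{\ref{thm:cyclic}}
Suppose $\mathcal C$ is a class of abelian groups all of whose finite subgroups are cyclic. If $\mathcal C$ contains $\Z$ or contains every finite cyclic group, then $\ln b(n,\mathcal C)=(1/2+o(1))n^3\ln n$.
\end{customthm}

\begin{proof}
We first prove the upper bound. Suppose $\varphi$ is a labelling of $G$ over a group in $\mathcal C$, and use the notation of Lemma~\ref{lem:lattice}. The group $\varphi(\Lambda^*)$ is a quotient of $\Lambda^*/\Lambda_0$. It is therefore finite and hence cyclic, so it embeds in $\mathbb C^\times$. Thus there is a character $\chi$ of $\Lambda^*/\Lambda_0$ such that a cycle $C$ of $G$ is balanced exactly when $v_C\in\Lambda^*$ and $\chi(v_C+\Lambda_0)=1$.

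There are at most $n^{nm}$ choices for $\Lambda_0$, and $\Lambda_0$ determines $\Lambda^*$. By Lemma~\ref{lem:lattice}(ii), there are then at most $n^{m/2}$ choices for $\chi$. Hence
\[
b(n,\mathcal C)\leq2^mn^{nm}n^{m/2}=\exp\left(\left(\tfrac12+o(1)\right)n^3\ln n\right).
\]

For the lower bound, let $P=\lfloor n/\ln n\rfloor$, and let $s$ be the largest prime not exceeding $n/P$. By the prime number theorem, $sP\sim n$. Take an $(s,P,1)$-layout. The union of the sets $E_f$ has $P^2s(s-3)/2\sim n^2/2$ edges. For each edge $e$ in this union, choose a cycle $C_e\in\mathcal D(\{e\},1)$.

Label the edges of $H_1$ by distinct powers of $2$. For each edge $e$ belonging to some $E_f$, set
\[
\varphi(e)=-\sum_{e'\in E(C_e)\setminus\{e\}}\varphi(e'),
\]
and label all other edges by $0$. Distinct subsets of $H_1$ have distinct sums, so $C_e$ is the only balanced member of $\mathcal D(\{e\},1)$. Consequently, different choices of the cycles $C_e$ give different $\Z$-labellable biased graphs. By Lemma~\ref{lem:laps}, the logarithm of their number is at least
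\[
\frac{P^2s(s-3)}2\,(s-1)\ln((P-1)!)=\left(\frac12+o(1)\right)n^3\ln n.
\]
Each of these biased graphs is also $\Z_q$-labellable when $q$ exceeds the absolute value of the gain of every cycle.
\end{proof}

In this construction we chose about one balanced cycle for each edge. To prove Theorem~\ref{thm:abelian}, we must choose about $\ln n/(2\ln\ln n)$ balanced cycles for each edge. We do this by replacing single edges with matchings that are independent modulo one prime and span a small space modulo each of the other primes. The starting point is a classical fact about affine planes (see~\cite{AK92}), whose proof we include.

For a prime $p$, a \emph{slanted line} is a subset of $\F_p^2$ of the form $\{(u,au+b):u\in\F_p\}$ with $a\neq0$. If $\F_p^2$ is viewed as the edge set of $K_{p,p}$, then every slanted line is a perfect matching.

\begin{lem}\label{lem:lines}
Suppose $p$ is a prime. Then the following statements hold.
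\begin{enumerate}[(i)]
\item Over a field of characteristic other than $p$, the indicator vectors of the $(p-1)^2$ slanted lines that avoid $(0,0)$ are linearly independent.
\item Over $\F_p$, the indicator vectors of all slanted lines span a space $U_p$ of dimension at most $p(p+1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i)} A linear relation among these vectors can be written as
\[
\sum_{a\neq0}g_a(v-au)=0\qquad\text{for all }(u,v)\in\F_p^2,
\]
where each $g_a$ is a function on $\F_p$ with $g_a(0)=0$. Fix $a\neq0$ and $b\in\F_p$, and sum this relation over the line $v=au+b$. We obtain
\[
p\,g_a(b)+\sum_{a'\notin\{0,a\}}\ \sum_{c\in\F_p}g_{a'}(c)=0.
\]
Since $p$ is invertible in the field, $g_a(b)$ does not depend on $b$. Thus $g_a=0$.

\emph{(ii)} Over $\F_p$, the indicator function of the line $v=au+b$ is $1-(v-au-b)^{p-1}$. The polynomials in $u$ and $v$ of total degree at most $p-1$ form a space of dimension $p(p+1)/2$.
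\end{proof}

We next combine the planes for several primes in one complete bipartite graph.

\begin{lem}\label{lem:matchings}
Suppose $p_1,\ldots,p_t$ are distinct primes and $P=p_1\cdots p_t$. There are families $\mathcal Z_1,\ldots,\mathcal Z_t$ of matchings in $K_{P,P}$ such that the following statements hold for every $k\in[t]$.
\begin{enumerate}[(i)]
\item Every matching in $\mathcal Z_k$ has $P/p_k$ edges.
\item We have $|\mathcal Z_k|\geq\frac12P^2\prod_{j=1}^t(1-1/p_j)^2$.
\item Over $\F_{p_k}$, the indicator vectors of the members of $\mathcal Z_k$ are linearly independent modulo the span of the indicator vectors of the members of $\bigcup_{j\neq k}\mathcal Z_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify each side of $K_{P,P}$ with $\prod_j\F_{p_j}$, so that the edge set is $\prod_j\F_{p_j}^2$.

The indicator vectors of single points span the space of all functions $\F_{p_k}^2\to\F_{p_k}$. By Lemma~\ref{lem:lines}(ii), we can therefore choose a set $X_k$ of $p_k(p_k-1)/2$ points whose indicator vectors are linearly independent modulo $U_{p_k}$. Let $\mathcal Z_k$ consist of all products $S_1\times\cdots\times S_t$ in which $S_k$ is a single point of $X_k$ and, for $j\neq k$, the set $S_j$ is a slanted line in $\F_{p_j}^2$ that avoids $(0,0)$.

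Every factor of such a product is a matching, so the product is a matching. It has $P/p_k$ edges, which proves (i). Statement (ii) follows from
\[
|\mathcal Z_k|=\frac{p_k(p_k-1)}2\prod_{j\neq k}(p_j-1)^2.
\]

For (iii), fix $k$, and let $A_j$ be the space of functions $\F_{p_j}^2\to\F_{p_k}$. The space of $\F_{p_k}$-valued functions on the edge set is $A_1\otimes\cdots\otimes A_t$. Consider the quotient map
\[
A_1\otimes\cdots\otimes A_t\longrightarrow A_1\otimes\cdots\otimes(A_k/U_{p_k})\otimes\cdots\otimes A_t.
\]
If $j\neq k$, then every member of $\mathcal Z_j$ has a slanted line as its $k$th factor, so its indicator vector maps to zero. The members of $\mathcal Z_k$ map to all the tensor products formed from one linearly independent family in each factor. Here we use the choice of $X_k$ in the $k$th factor and Lemma~\ref{lem:lines}(i) in the others. These tensor products are linearly independent, which proves (iii).
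\end{proof}

We now prove Theorem~\ref{thm:abelian}, which we restate. The upper bound selects generators of a lattice one prime at a time; for closely related bounds on generating sets, see Aliev, Averkov, De Loera, and Oertel~\cite{AADO22}.

\begin{customthm}{\ref{thm:abelian}}
As $n\to\infty$,
\[
\ln b(n,\Ab)=\left(\frac14+o(1)\right)\frac{n^3\ln^2n}{\ln\ln n}.
\]
\end{customthm}

\begin{proof}
We first prove the upper bound. Suppose $\varphi$ is a labelling of $G$ over an abelian group, use the notation of Lemma~\ref{lem:lattice}, and let $Q=\Lambda/\Lambda_0$. Then $|Q|\leq n^{m/2}$. For each prime $p$, let $r_p$ be the dimension of $Q/pQ$ over $\F_p$. Since $\Lambda$ has rank at most $m$, we have $r_p\leq m$. Moreover,
\begin{equation}\label{eq:primes}
\sum_pr_p\ln p\leq\ln|Q|\leq\frac m2\ln n.
\end{equation}

For each $p$, choose $r_p$ balanced cycles whose vectors span $Q/pQ$, and let $Q'$ be the subgroup of $Q$ generated by the images of all the chosen vectors. The finite abelian group $Q/Q'$ satisfies $p(Q/Q')=Q/Q'$ for every prime $p$, so it is trivial. Hence $\Lambda$ is generated by the vectors of at most $m+\sum_pr_p$ cycles.

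Let $y=\ln n/\ln\ln n$, and let $\pi(y)$ be the number of primes not exceeding $y$. We use $r_p\leq m$ for $p\leq y$ and \eqref{eq:primes} for $p>y$. Since $\pi(y)=o(y)$ and $\ln y\sim\ln\ln n$, this gives
\[
m+\sum_pr_p\leq K,\qquad\text{where}\quad K=m+m\pi(y)+\frac{m\ln n}{2\ln y}=\left(\frac14+o(1)\right)\frac{n^2\ln n}{\ln\ln n}.
\]
By Lemma~\ref{lem:lattice}(i), the biased graph is determined by $G$ and $\Lambda$. Thus $b(n,\Ab)\leq2^mn^{nK}$, which is the required upper bound.

It remains to prove the lower bound. Fix $\delta\in(0,1/2)$. Let $p_1,\ldots,p_t$ be the primes in the interval $(\delta\ln n,(1-\delta)\ln n]$, let $P$ be their product, and let $s$ be the largest prime not exceeding $n/P$. The prime number theorem gives
\begin{equation}\label{eq:parameters}
t\sim(1-2\delta)\frac{\ln n}{\ln\ln n},\qquad \ln P\sim(1-2\delta)\ln n,\qquad sP\sim n.
\end{equation}
In particular, $s=n^{2\delta+o(1)}$ and $t=o(s)$. Also, $\sum_j1/p_j\leq t/(\delta\ln n)=o(1)$, so $\prod_j(1-1/p_j)^2=1-o(1)$.

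Take an $(s,P,t)$-layout. For every free pair $f$, the set $E_f$ is the edge set of a copy of $K_{P,P}$. Let $\mathcal Z_1(f),\ldots,\mathcal Z_t(f)$ be the families of matchings in this copy given by Lemma~\ref{lem:matchings}. For every triple $(f,k,Z)$ with $f$ free, $k\in[t]$, and $Z\in\mathcal Z_k(f)$, choose an arbitrary cycle
\[
C_{f,k,Z}\in\mathcal D(Z,k).
\]
We construct a labelling whose biased graph determines all of these choices.

Let $\Gamma_k$ be the vector space over $\F_{p_k}$ with basis indexed by $H_k$, and let $\Gamma=\Gamma_1\oplus\cdots\oplus\Gamma_t$. By Lemma~\ref{lem:matchings}(iii), for every free pair $f$ and every $k\in[t]$ there is a linear map $\psi_{f,k}:\F_{p_k}^{E_f}\to\Gamma_k$ such that
\begin{equation}\label{eq:psi}
\psi_{f,k}(\one_Z)=
\begin{cases}
-\one_{E(C_{f,k,Z})\setminus Z}&\text{if }Z\in\mathcal Z_k(f),\\
0&\text{if }Z\in\mathcal Z_j(f)\text{ for some }j\neq k.
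\end{cases}
\end{equation}
Label each edge $e\in H_k$ by its basis vector in $\Gamma_k\subseteq\Gamma$. Label each edge $e\in E_f$ by
\[
\bigl(\psi_{f,1}(\one_{\{e\}}),\ldots,\psi_{f,t}(\one_{\{e\}})\bigr),
\]
and label all other edges of $K_n$ by $0$.

Suppose $Z\in\mathcal Z_k(f)$ and $C\in\mathcal D(Z,k)$. The cycle $C$ is directed, and $E(C)\setminus Z\subseteq H_k$. For $j\neq k$, the edges of $H_k$ contribute nothing to the $\Gamma_j$-component of the gain of $C$, so this component is $\psi_{f,j}(\one_Z)=0$. By \eqref{eq:psi}, the $\Gamma_k$-component is
\[
\one_{E(C)\setminus Z}-\one_{E(C_{f,k,Z})\setminus Z},
\]
which vanishes exactly when $C=C_{f,k,Z}$. Thus $C_{f,k,Z}$ is the only balanced member of $\mathcal D(Z,k)$. It follows that different choices give different biased graphs.

By Lemma~\ref{lem:matchings}(ii), the number of triples $(f,k,Z)$ is at least
\[
\frac{s(s-1-2t)}2\cdot t\cdot(1-o(1))\frac{P^2}2=\left(\frac14-o(1)\right)n^2t.
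\]
Every matching involved has at most $P/(\delta\ln n)=o(P)$ edges. Hence Lemma~\ref{lem:laps} and Stirling's formula give
\[
\ln|\mathcal D(Z,k)|\geq(s-1)\ln((P-|Z|)!)=(1-o(1))\,n\ln P,
\]
uniformly over all triples. Combining these estimates with \eqref{eq:parameters}, we obtain
\[
\ln b(n,\Ab)\geq\left(\frac14-o(1)\right)n^3t\ln P=\left(\frac{(1-2\delta)^2}4-o(1)\right)\frac{n^3\ln^2n}{\ln\ln n}.
\]
Since $\delta$ can be arbitrarily small, the proof is complete.
\end{proof}

Notice that the groups used for the lower bound are finite and have squarefree exponent, and that all of their prime divisors are less than $\ln n$.

\section{Arbitrary Groups}\label{arbitrary}

In this section we prove Theorem~\ref{thm:all}. As in~\cite{DFP14}, we view balanced cycles as relators of a group. We need a large set of relators, none of which is a consequence of the others. We obtain it from the following theorem of Gromov~\cite[Section 9.B]{G93}; see Ollivier~\cite{O04, O05} for a complete proof. Let $F$ be the free group on generators $a$ and $b$.

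\begin{thm}[\cite{G93, O04}]\label{thm:gromov}
Fix $d\in(0,1/2)$. Choose $\lfloor3^{d\ell}\rfloor$ reduced words of length $\ell$ in $F$ independently and uniformly at random. With probability tending to $1$ as $\ell\to\infty$, the quotient of $F$ by the normal closure of these words is infinite.
\end{thm}

We also need the following observation.

\begin{lem}\label{lem:twothirds}
Suppose $\Gamma$ is an infinite quotient of $F$ and $\ell\geq2$. Then at most two thirds of the reduced words of length $\ell$ represent the identity of $\Gamma$.
\end{lem}

\begin{proof}
Partition the reduced words of length $\ell$ into triples according to their first $\ell-1$ letters. Suppose all three words in some triple represent the identity. Then three of the four letters $a,a^{-1},b,b^{-1}$ have the same image in $\Gamma$. This image is its own inverse and generates $\Gamma$, so $|\Gamma|\leq2$, a contradiction.
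\end{proof}

We now prove Theorem~\ref{thm:all}, which we restate.

\begin{customthm}{\ref{thm:all}}
As $n\to\infty$, we have $\ln\ln b(n,\Grp)=(1/2+o(1))n\ln n$.
\end{customthm}

\begin{proof}
We first prove the upper bound. For a graph $G$ on $[n]$, let $\mathcal P$ be the set of its paths with at most $\lceil n/2\rceil$ edges, each taken in both directions. Then $|\mathcal P|\leq T$, where $T=2n^{(n+3)/2}$. Every cycle is the union of two members of $\mathcal P$ with the same first vertex and the same last vertex. It is balanced exactly when the products of the labels along these two paths are equal. Hence the biased graph is determined by $G$ and the partition of $\mathcal P$ according to these products. It follows that $b(n,\Grp)\leq2^mT^T$, and so
\[
\ln\ln b(n,\Grp)\leq\tfrac12n\ln n+O(\ln n).
\]

For the lower bound, fix $\delta\in(0,1/2)$. Let $L=\lfloor(1-\delta)\log_3n\rfloor$, let $\Sigma$ be the set of reduced words of length $L$ in $F$, and write $\sigma=|\Sigma|=4\cdot3^{L-1}$. Set
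\[
h=\left\lfloor\frac n{3\sigma}\right\rfloor,\qquad k=\lfloor(1-\delta)h\sigma\rfloor,\qquad \ell=3kL.
\]
Then $h=\Theta(n^\delta)$ and
\begin{equation}\label{eq:length}
\ell\ln3=((1-\delta)^2+o(1))\,n\ln n.
\end{equation}
By cutting a reduced word of length $\ell$ into $3k$ blocks of length $L$, we regard it as a word over $\Sigma$.

We claim that a uniformly random reduced word of length $\ell$ is $h$-admissible with probability $1-o(1)$. Its letters form a Markov chain on $\{a,a^{-1},b,b^{-1}\}$, started from the uniform distribution. The transition matrix is $(J-R)/3$, where $J$ is the all-ones matrix and $R$ is the permutation matrix of inversion. The uniform distribution is stationary, and the matrix acts as $-R/3$ on vectors with coordinate sum zero. Thus every $j$-step transition probability is at most $1/4+3^{-j}$.

Fix $w\in\Sigma$ and a residue class of block positions modulo $3$. The first block in this class equals $w$ with probability $1/\sigma$. Conditional on the earlier blocks in the class, each later block equals $w$ with probability at most
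\[
\left(\tfrac14+3^{-2L-1}\right)3^{-(L-1)}=\frac{1+o(1)}\sigma.
\]
For large $n$, the number of occurrences of $w$ in this class is therefore stochastically dominated by a binomial random variable with mean at most $(1-\delta/2)h$. By Chernoff's inequality, it exceeds $h$ with probability at most $e^{-ch}$, where $c>0$ depends only on $\delta$. A union bound over the $3\sigma\leq n$ choices of $w$ and the residue class proves the claim.

Let $M=\lfloor3^{(1/2-\delta)\ell}\rfloor$, and choose reduced words $r_0,\ldots,r_M$ of length $\ell$ independently and uniformly at random. Let $G_i$ be the quotient of $F$ by the normal closure of $\{r_j:j\neq i\}$. We call $i$ \emph{good} if $r_i$ is $h$-admissible and does not represent the identity of $G_i$.

By Theorem~\ref{thm:gromov}, the group $G_i$ is infinite with probability $1-o(1)$. The word $r_i$ is independent of the relators of $G_i$. Hence Lemma~\ref{lem:twothirds} and the claim show that $i$ is good with probability at least $1/3-o(1)$. For large $n$, we may therefore fix an outcome in which the set $I$ of good indices satisfies $|I|\geq M/4$.

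For each $S\subseteq I$, let $\Gamma_S$ be the quotient of $F$ by the normal closure of $\{r_j:j\in S\}$. If $i\in S$, then $r_i$ represents the identity of $\Gamma_S$. If $i\in I\setminus S$, then it does not, because the map $F\to G_i$ factors through $\Gamma_S$. Apply Lemma~\ref{lem:spell} to the natural map $\Sigma\to\Gamma_S$. We obtain a labelling of $K_n$ in which, for $i\in I$, the cycle $C_{r_i}$ is balanced exactly when $i\in S$.

The cycles $C_{r_i}$ do not depend on $S$, so the $2^{|I|}$ resulting biased graphs are distinct. By \eqref{eq:length},
\[
\ln\ln b(n,\Grp)\geq\ln M-O(1)=\left(\left(\tfrac12-\delta\right)(1-\delta)^2+o(1)\right)n\ln n.
\]
Letting $\delta$ tend to $0$ completes the proof.
\end{proof}

We conclude with an elementary construction showing that the growth remains doubly exponential for finite groups.

\begin{pro}\label{prop:finite}
As $n\to\infty$, we have $\ln\ln b(n,\Fin)\geq(1/4-o(1))n\ln n$.
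\end{pro}

\begin{proof}
Let $q=\lfloor(n-18)/12\rfloor$, and let $\Sigma$ consist of the $2q+3$ symbols $a_1^{\pm1},\ldots,a_q^{\pm1},\lambda,\mu,\iota$. Then $6|\Sigma|\leq n$. Let $X$ be the set of words of length $3q$ in $a_1,\ldots,a_q$ in which every letter occurs exactly once in each residue class of positions modulo $3$. Thus $|X|=(q!)^3$. For each $x\in X$, the word
\[
w(x)=x\,\mu\,x^{-1}\lambda\,x\,\mu\,x^{-1}\lambda\,\iota\,\iota
\]
has length $12q+6$ and is $2$-admissible.

Free groups are residually finite. Hence there is a finite quotient $A$ of the free group on $a_1,\ldots,a_q$ in which the members of $X$ have distinct images. We identify them with these images. Let $\Gamma=S_3^A\rtimes A$, where $(gfg^{-1})(y)=f(g^{-1}y)$ for $f\in S_3^A$ and $g,y\in A$.

Suppose $Y\subseteq X$. Define $\theta:\Sigma\to\Gamma$ by sending $a_i^{\pm1}$ to its image in $A$ and $\iota$ to the identity. Let $\theta(\lambda)\in S_3^A$ take the value $(1\,2)$ at the identity of $A$, and let $\theta(\mu)\in S_3^A$ take the value $(1\,3)$ at $y^{-1}$ for each $y\in Y$. All other values of these two functions are trivial.

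The image of $w(x)$ is $(x\theta(\mu)x^{-1}\theta(\lambda))^2$. Since $\theta(\mu)^2=\theta(\lambda)^2=1$, this is the identity exactly when $x\theta(\mu)x^{-1}$ commutes with $\theta(\lambda)$. That happens exactly when $\theta(\mu)(x^{-1})$ is trivial, which means $x\notin Y$. By Lemma~\ref{lem:spell}, different sets $Y$ therefore give different $\Gamma$-labellable biased graphs. Thus $b(n,\Fin)\geq2^{(q!)^3}$, and $3\ln(q!)\sim\frac14n\ln n$.
\end{proof}

\begin{rem}
We do not know whether the constant $1/4$ in Proposition~\ref{prop:finite} can be replaced by $1/2$. It can if, for every $d<1/2$, the random groups in Theorem~\ref{thm:gromov} are residually finite with probability tending to $1$. In that case, in the proof of Theorem~\ref{thm:all} we may also require of a good index $i$ that $r_i$ be nontrivial in some finite quotient $Q_i$ of $G_i$, and we may replace $\Gamma_S$ by $\prod_{i\in I\setminus S}Q_i$.
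\end{rem}

\begin{thebibliography}{99}

\bibitem{AADO22}
I. Aliev, G. Averkov, J. A. De Loera, and T. Oertel, Sparse representation of vectors in lattices and semigroups, \emph{Math. Program.} 192 (2022), 519--546.

\bibitem{AK92}
E. F. Assmus, Jr. and J. D. Key, \emph{Designs and Their Codes}, Cambridge University Press, 1992.

\bibitem{DFP14}
M. DeVos, D. Funk, and I. Pivotto, When does a biased graph come from a group labelling?, \emph{Adv. in Appl. Math.} 61 (2014), 1--18; arXiv:1403.7667.

\bibitem{G93}
M. Gromov, Asymptotic invariants of infinite groups, in \emph{Geometric Group Theory, Vol. 2}, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem{KMSU26}
H. Kaul, J. A. Mudrock, G. Sharma, and A. Ullyot, The DP color function of bipartite graphs, arXiv:2608.02335, 2026.

\bibitem{N18}
P. Nelson, Almost all matroids are non-representable, \emph{Bull. Lond. Math. Soc.} 50 (2018), 245--248; arXiv:1605.04288.

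\bibitem{NP18}
P. Nelson and J. van der Pol, On the number of biased graphs, arXiv:1807.11383, 2018.

\bibitem{O04}
Y. Ollivier, Sharp phase transition theorems for hyperbolicity of random groups, \emph{Geom. Funct. Anal.} 14 (2004), 595--679.

\bibitem{O05}
Y. Ollivier, \emph{A January 2005 Invitation to Random Groups}, Ensaios Matem\'aticos 10, Sociedade Brasileira de Matem\'atica, 2005.

\bibitem{Z89}
T. Zaslavsky, Biased graphs. I. Bias, balance, and gains, \emph{J. Combin. Theory Ser. B} 47 (1989), 32--52.

\bibitem{Z91}
T. Zaslavsky, Biased graphs. II. The three matroids, \emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.

\end{thebibliography}

\end{document}
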